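# Random Delaunay triangulations on hypersurfaces: a criterion for linear size and the limiting constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Delaunay triangulation of $n$ points in $\mathbb R^d$ may have of the order of $n^{\lceil d/2\rceil}$ simplices, but for points drawn from a smooth surface its size is usually observed to be linear. We determine when this happens for a random sample from a closed hypersurface, in every dimension $d\ge3$. Under a mild condition on umbilic points, the expected size is linear if and only if the logarithm of the gap between the curvature of the medial ball and the largest principal curvature is integrable. This is the case for an open and dense set of smooth hypersurfaces. Under one more generic condition, the expected number of simplices per point converges to an explicit constant, the sum of an integral over the hypersurface and an integral over its medial axis. For a natural distribution on an oblate spheroid, the constant is $2+4/\pi+32/(3\pi^2)$.

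## 1. Triangulating samples from a hypersurface

Many methods for reconstructing a surface or its medial axis begin with the Delaunay triangulation of a sample [2]. Their cost depends on the number of simplices. For random points filling a ball, this number is linear on average [10]. For points on a hypersurface the question is harder, since an empty ball can be large and can approach the hypersurface in several places. The answer depends on the global shape.

**Known bounds.** Most earlier work concerns surfaces in $\mathbb R^3$. Linear bounds hold for random points on the boundary of a convex polytope [12] and for well-distributed points on a polyhedral surface [3]. Polyhedra in higher dimensions are treated in [1]. On a curved surface, well-distributed points can have a superlinear triangulation [11]. Even a random sample from a cylinder gives expected size $\Theta(n\log n)$ [8].

For generic smooth surfaces, Attali, Boissonnat and Lieutier [4] proved an $O(n\log n)$ bound under a deterministic sampling condition. Devillers and Duménil [6] deduced $O(n\log^2n)$ for Poisson samples. Duménil's thesis [9], which is the work closest to ours, gives a linear bound for oblate spheroids and extends the analysis to generic surfaces in $\mathbb R^3$. It uses estimates for empty-ellipse graphs [7], in which the logarithm of an aspect ratio plays the role that the curvature gap plays below.

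These results leave open which surfaces have linear expected size, what the constant is, and whether generic linearity persists for $d\ge4$. To our knowledge, none of these questions has been answered before.

**A criterion and a constant.** Grow a ball tangent to the hypersurface at $x$ for as long as it contains no point of the hypersurface. Let $\lambda(x)$ be the amount by which its final curvature exceeds the largest principal curvature at $x$, minimized over the two sides. Theorem 3.1 shows that, when umbilics are rare, the expected size is $O(n)$ exactly when $\log\lambda$ is integrable. It also identifies the limit of the expected size divided by $n$.

The upper bound compares volumes and needs no classification of singular contacts, which is why it works in every dimension. It uses two known ideas. The first, from mesh generation, is that few points form a flat simplex with a given face [15]. The second is the random sampling bound for empty regions of large mass [5].

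**Outline.** Section 2 fixes the notation. The main theorem is stated in Section 3. Section 4 applies it to generic hypersurfaces and to surfaces in $\mathbb R^3$, and Section 5 concludes. The proofs are in the Appendices.

## 2. Empty balls

We describe the sample (Section 2.1), the curvature gap (Section 2.2) and the regular part of the medial axis (Section 2.3).

### 2.1. The sample and its triangulation

Let $d\ge3$ and $m=d-1$. Let $M\subset\mathbb R^d$ be a compact $C^3$ hypersurface without boundary. Integrals over hypersurfaces are with respect to Hausdorff measure $\mathcal H^m$. Let $\mu$ be a probability measure on $M$ with a continuous positive density $g$, and let $X_n$ be a Poisson process with intensity $n\mu$. Put $h=n^{-1/m}$. The positive constants $c,C$ depend only on $M$ and $g$, unless a subscript indicates otherwise.

A point is *umbilic* if all its principal curvatures are equal. Assumption 3.1 below implies that umbilics form a null set. The first two derivatives of a $C^2$ function vanish almost everywhere on its zero set, so every sphere and every hyperplane then meets $M$ in a null set. Hence $X_n$ is almost surely in general position.

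For a simplex $\sigma$ with $d+1$ vertices on $M$, let $B_\sigma$ be its open circumscribed ball and $\rho(\sigma)$ its diameter. A simplex with vertices in $X_n$ is *Delaunay* if $B_\sigma\cap X_n=\varnothing$. By the Mecke formula [14, Chapter 4], the expected number of Delaunay simplices is
$$
T(n)=\frac{n^{d+1}}{(d+1)!}\int_{M^{d+1}}e^{-n\mu(B_\sigma)}\,d\mu^{d+1}(\sigma).\tag{1}
$$

We use the lifting map $\iota(x)=(x,|x|^2)\in\mathbb R^{d+1}$. The simplex spanned by the lifted vertices of $\sigma$ is denoted by $\hat\sigma$. The lifts of the Delaunay simplices are facets of the convex hull of $\iota(X_n)$.

### 2.2. The curvature gap

Let $\mathcal N$ be the set of pairs $(x,\nu)$ with $x\in M$ and $\nu$ a unit normal at $x$. An integral over $\mathcal N$ is an integral over $M$ of the sum over both normals. Near $x$, the hypersurface has the chart
$$
y\mapsto x+y+\psi(y)\nu,\qquad \psi(y)=\tfrac12\langle Sy,y\rangle+O(|y|^3),\qquad y\in T_xM.\tag{2}
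$$
Let $\kappa_{\min}$ and $\kappa_{\max}$ be the extreme eigenvalues of the shape operator $S=S_{x,\nu}$. Define
$$
t(x,\nu)=\sup_{z\in M\setminus\{x\}}\frac{2\langle z-x,\nu\rangle_+}{|z-x|^2},\qquad r(x,\nu)=\frac1{t(x,\nu)}\in(0,\infty].
$$
The open ball of radius $r>0$ centred at $x+r\nu$ misses $M$ exactly when $r\le r(x,\nu)$. The *curvature gap* is
$$
\lambda(x,\nu)=t(x,\nu)-\kappa_{\max}\ge0,\qquad \lambda(x)=\min\{\lambda(x,\nu),\lambda(x,-\nu)\}.
$$
The expansion (2) is uniform in $x$, so $t$ and $\lambda$ are bounded and continuous.

### 2.3. Contacts and the medial sheet

Let $\mathbb H$ be the closed hemisphere of unit vectors $u=(\alpha,b)\in[0,\infty)\times\mathbb R^d$, and put $f_u(x)=\alpha|x|^2+\langle b,x\rangle$. The minimizers of $f_u$ on $M$ are called *contacts* and form a set $M_u$. If $\alpha>0$, they are the points of $M$ nearest to the centre $o=-b/(2\alpha)$. If $\alpha=0$, they lie on a supporting hyperplane.

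We call $u$ and its centre *regular* if $\alpha>0$ and the contacts are nondegenerate minima and affinely independent. Regularity is an open condition. Let $\mathbb I\subset\mathbb H$ be the compact set of irregular vectors.

The *medial sheet* $\mathcal A$ is the set of regular centres with exactly two contacts $x,x'$. It is a $C^1$ hypersurface with tangent space $(x-x')^\perp$. Let $P$ be the orthogonal projection onto this space. For $o\in\mathcal A$, write $o=x+r\nu$ with $r>0$, and put
$$
G=I-rS_{x,\nu},\qquad \gamma=\frac{g(x)}{\sqrt{\det G}},\qquad \Lambda=\gamma^{1/m}PG^{-1/2}.
$$
Define $G',\gamma',\Lambda'$ in the same way from $x'$.

## 3. The expected number of simplices

We first explain how simplices are counted by volume (Section 3.1) and then state the main result (Section 3.2).

### 3.1. Confining simplices to deterministic layers

Define the *thickness* of a simplex by $\theta(\sigma)=\operatorname{vol}_d(\hat\sigma)/\rho(\sigma)^2$. Given $0<s<1<K$, call $\sigma$
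$$
\begin{aligned}
&\textit{flat} &&\text{if } n\theta(\sigma)\le s,\\
&\textit{heavy} &&\text{if } n\mu(B_\sigma)>K,\\
&\textit{standard} &&\text{if it is neither flat nor heavy.}
\end{aligned}
$$
Flat and heavy simplices are a small share of the total when $s$ is small and $K$ is large.

The lifts of the standard simplices of diameter about $\rho$ form a random set. This set lies within distance $C\rho^2$ of the lift of the deterministic set
$$
\bigl\{x\in M:\ \lambda(x)\le C_K\,(h^2\rho^{-2}+\rho^{1/2})\bigr\}.\tag{3}
$$
Each lifted simplex has volume at least of order $\rho^2/n$, and all of them lie on one convex surface. Their number is therefore at most a multiple of $n$ times the area of (3). A point $x$ belongs to (3) for $O(1+\log^+(1/\lambda(x)))$ of the relevant dyadic scales. This leads to the quantity
$$
\mathcal I(M)=\int_M\log^+\frac1{\lambda(x)}\,dx\in[0,\infty].
$$

### 3.2. The criterion and the limit

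**Assumption 3.1** (Few umbilics). We have $\int_M\log^+\bigl(1/(\kappa_{\max}-\kappa_{\min})\bigr)\,dx<\infty$.

**Assumption 3.2** (Few irregular contacts). The set $\bigcup_{u\in\mathbb I}\operatorname{conv}\iota(M_u)$ has $\mathcal H^d$-measure zero.

Both assumptions hold generically (Proposition 4.1). The first one excludes spherical pieces, on which the triangulation need not be uniquely defined. The second one is used only to identify the constant.

Let $V_m$ be the volume of the unit ball of $\mathbb R^m$. Let $\xi_0,\xi_1,\dots$ and $\xi_0',\xi_1',\dots$ be independent uniform unit vectors in $T_xM$ and $T_{x'}M$, respectively. For a symmetric operator $Q$, put
$$
\Phi(Q)=\frac{m^{m+1}V_m}{2(m+1)(m+2)}\ \mathbb E\,\Bigl|\det\bigl(1,\ \xi_i,\ \langle Q\xi_i,\xi_i\rangle\bigr)_{i=0}^{m+1}\Bigr|.
$$
For $o\in\mathcal A$, put
$$
\Psi(o)=m^mV_m\sum_{i+j=m}\frac{\Gamma(i+1-\frac im)\,\Gamma(j+1-\frac jm)}{(i+1)!\,(j+1)!}\ \mathbb E\,|D_{ij}|,
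$$
where $i,j\ge0$ and $D_{ij}$ is the determinant in $(x-x')^\perp$ of the $m$ vectors
$$
\Lambda(\xi_1-\xi_0),\dots,\Lambda(\xi_i-\xi_0),\ \Lambda'(\xi_1'-\xi_0'),\dots,\Lambda'(\xi_j'-\xi_0').
$$
Finally, let
$$
L_1=\int_{\mathcal N}g(x)\int_0^{r(x,\nu)}\Phi\bigl(S(I-rS)^{-1}\bigr)\,dr\,dx,\qquad L_2=\int_{\mathcal A}\Psi(o)\,do.
$$

**Theorem 3.1.** *Let $d\ge3$ and suppose that Assumption 3.1 holds.*

(i) *If $\mathcal I(M)=\infty$, then $T(n)/n\to\infty$.*

(ii) *If $\mathcal I(M)<\infty$, then $T(n)\le Cn$ for all $n\ge1$.*

(iii) *If $\mathcal I(M)<\infty$ and Assumption 3.2 holds, then $T(n)/n\to L_1+L_2<\infty$.*

Part (ii) is proved in Appendix A, and parts (i) and (iii) in Appendix B. The term $L_1$ counts slivers, whose vertices are all within distance $O(h)$ of each other. The term $L_2$ counts simplices that join the two contacts of a medial ball. The criterion does not depend on the density $g$.

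**Remark 3.1** (Other faces). The total number of faces is at most $2^{d+1}$ times the number of $d$-simplices. The criterion thus also describes the total complexity of the triangulation and of the Voronoi diagram.

**Remark 3.2** (Fixed sample size). For $n$ independent points with law $\mu$, the expected number of simplices is $\binom n{d+1}\int(1-\mu(B_\sigma))^{n-d-1}d\mu^{d+1}$. For $\varepsilon>0$ and $0\le v\le1$,
$$
e^{-(1+\varepsilon)nv}-e^{-c_\varepsilon n}\le(1-v)^{n-d-1}\le e^{-(n-d-1)v}.
$$
Comparison with (1) shows that Theorem 3.1 holds unchanged in this model.

## 4. Applications

We verify the hypotheses for generic hypersurfaces (Section 4.1) and evaluate the constant for $d=3$ (Section 4.2). The proofs are in Appendix C.

### 4.1. Generic hypersurfaces

**Proposition 4.1.** *Consider the smooth embeddings of a closed $(d-1)$-manifold in $\mathbb R^d$, $d\ge3$, with the $C^\infty$ topology.*

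(i) *On an open dense set of embeddings, Assumption 3.1 holds and $\mathcal I(M)<\infty$. Hence $T(n)=O(n)$ for every continuous positive density.*

(ii) *On a residual set of embeddings, Assumption 3.2 holds as well. Hence $T(n)/n\to L_1+L_2$.*

A torus of revolution is an exception. It has no umbilics and its inner medial balls touch it along circles. Thus $\lambda\equiv0$ and $T(n)/n\to\infty$.

### 4.2. Surfaces in three dimensions

**Proposition 4.2.** *For $d=3$, under Assumption 3.1,*
$$
L_1=\frac{16}{3\pi^2}\int_{\mathcal N}g(x)\log\Bigl(1+\frac{\kappa_{\max}-\kappa_{\min}}{\lambda(x,\nu)}\Bigr)dx
$$
*and*
$$
\Psi=2|\det\Lambda|+2|\det\Lambda'|+4\,\mathbb E\,|\det(\Lambda\xi_0,\Lambda'\xi_0')|.
$$

**Example 4.1** (Oblate spheroids). Let $M=\{x_1^2+x_2^2+x_3^2/a^2=1\}$ with $0<a<1$, and let $g$ be even in $x_3$. Then
$$
\frac{T(n)}n\longrightarrow 2+\frac4\pi+\frac{32}{3\pi^2}\int_M\log\frac a{|x_3|}\,d\mu(x).
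$$
Suppose that $\mu$ is obtained by compressing the uniform law on the unit sphere along the third axis. Then $x_3/a$ is uniform on $[-1,1]$, and the limit is $2+4/\pi+32/(3\pi^2)\approx4.354$ tetrahedra per point.

## 5. Conclusion

For closed $C^3$ hypersurfaces with few umbilics, one integral decides whether the Delaunay triangulation of a random sample has linear expected size. It is finite for generic hypersurfaces in every dimension, and the limiting constant is then explicit.

We do not know whether Assumption 3.2 can be removed from the limit formula. Our results concern expectations only. The variance and the limit law of the number of simplices are not addressed.

## Appendix A. The upper bound

After a translation and a dilation, we may assume that $0\in M$ and $\operatorname{diam}M\le1$.

**Lemma A.1.** *Let $B$ be a ball whose boundary contains $p,q\in M$, with $|p-q|=\rho>0$. For every $x\in M$ with $|x-p|\le6\rho$,*
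$$
\lambda(x)\le C\bigl(\mu(B)^{2/m}\rho^{-2}+\rho^{1/2}\bigr).
$$

*Proof.* Write $B=\{f<0\}$, where $f$ differs from some $f_u$ by a constant. In the charts (2), the derivatives of $f$ of orders one to three are bounded by $C$. Let $\delta=-\min_Mf\ge0$. The tangential gradient vanishes at a minimizer, so $f<0$ on $M$ within distance $c\sqrt\delta$ of it. Hence
$$
\delta\le C\mu(B)^{2/m}.\tag{4}
$$
It suffices to prove $\lambda(x)\le C(\delta/\rho^2+\rho^{1/2})$. Since $\lambda$ is bounded, we may assume that $\delta\le\rho^2$ and that $\rho$ is small.

The function $f+\delta$ is nonnegative on $M$ with bounded Hessian, so $|\nabla_Mf(p)|\le C\sqrt\delta\le C\rho$. It follows that $|f(x)|\le C\rho^2$ and $|\nabla_Mf(x)|\le C\rho$.

Let $H$ be the Hessian of $f$ at the origin of the chart at $x$, and let $H_{\min}$ be its smallest eigenvalue. On the segment from $p$ to $q$ in this chart, $f$ vanishes at both ends and is at least $-\delta$ at the midpoint. Its second derivative along the segment is therefore at most $C\delta/\rho^2$ somewhere. The third derivatives are bounded, so
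$$
H_{\min}\le C(\delta/\rho^2+\rho).\tag{5}
$$

Choose the normal $\nu$ at $x$ for which $\beta=-\langle\nabla f(x),\nu\rangle\ge0$, and set
$$
f_0(z)=f(z)-f(x)-\langle\nabla_Mf(x),z-x\rangle=\alpha|z-x|^2-\beta\langle z-x,\nu\rangle.
$$
In the chart, $f_0$ also has Hessian $H$, so $H=2\alpha I-\beta S$. On $M$ we have $f_0(z)\ge-C\rho^2-C\rho|z-x|$. Thus
$$
f_0(z)\ge-C\rho^{1/2}|z-x|^2\tag{6}
$$
whenever $|z-x|\ge\rho^{1/2}$. Taylor's formula at $|y|=\rho^{1/2}$ now gives $H_{\min}\ge-C\rho^{1/2}$. A second application of Taylor's formula extends (6) to all $z\in M$.

By (6), $\beta\,t(x,\nu)\le2\alpha+C\rho^{1/2}$, that is, $\beta\lambda(x,\nu)\le H_{\min}+C\rho^{1/2}$. If $\beta$ exceeds a small constant, the claim follows from (5).

Otherwise, the normalization $|u|=1$ and the bound on $\nabla_Mf(x)$ force $\alpha\ge c$, and so $H_{\min}\ge c$. By (5), $\delta/\rho^2+\rho\ge c$, and the claim holds because $\lambda$ is bounded. ∎

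For $E\subset M$, let $\Delta(E)$ be the supremum of the volumes of the $d$-simplices with vertices in $\iota(E)$.

**Lemma A.2.** *Every Borel set $E\subset M$ satisfies $\mathcal H^m(E)\,(\operatorname{diam}E)^2\le C\Delta(E)$.*

*Proof.* Let $\rho=\operatorname{diam}E>0$, and let $\varepsilon$ be a small constant depending only on $M$. Cover $E$ by at most $(3/\varepsilon)^d$ balls of radius $\varepsilon\rho$ centred in $E$. One of them, centred at $p$, contains a part $E'$ of $E$ with $\mathcal H^m(E')\ge c\,\mathcal H^m(E)$. Choose $q\in E$ with $|q-p|\ge\rho/3$.

Let $\pi$ be the orthogonal projection onto $T_pM$, and define
$$
\zeta(z)=\pi(z-p)-\frac{|z-p|^2}{|q-p|^2}\,\pi(q-p).
$$
On $E'$, the first term reduces distances by at most a factor two, and the second term is $6\varepsilon$-Lipschitz. Hence $\zeta(E')$ has measure at least $c\,\mathcal H^m(E)$.

Choose $z_1,\dots,z_m\in E'$ with $|\det(\zeta(z_i))|$ at least half its supremum. By Cramer's rule, every point of $\zeta(E')$ is a combination of the $\zeta(z_i)$ with coefficients in $[-2,2]$. Therefore $|\det(\zeta(z_i))|\ge c\,\mathcal H^m(E)$.

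The map $\iota(z)\mapsto(\pi(z-p),|z-p|^2)$ extends to an affine map with bounded linear part. It sends the lifted simplex on $p,q,z_1,\dots,z_m$ to a simplex of volume $|q-p|^2|\det(\zeta(z_i))|/d!$. ∎

**Lemma A.3.** *The expected number of flat Delaunay simplices is at most $Cs(T(n)+1)$. The expected number of heavy ones is at most $2^{d+1}e^{-K/2}T(n/2)$.*

*Proof.* For a heavy simplex, $e^{-n\mu(B_\sigma)}\le e^{-K/2}e^{-n\mu(B_\sigma)/2}$. The second claim follows from (1).

For the first claim, let $\tau$ consist of $d$ affinely independent points of $M$. Let $R_\tau$ be the set of $p\in M$ such that $\sigma=\tau\cup\{p\}$ is flat and $\hat\tau$ is a facet of $\hat\sigma$ of largest volume. We show that
$$
\mu(R_\tau)\le Cs/n.\tag{7}
$$

Let $v$ be the $m$-volume of $\hat\tau$ and $w$ its smallest altitude. Take $p\in R_\tau$, and let $\eta$ be the distance from $\iota(p)$ to the affine hull of $\hat\tau$. The barycentric coordinates of the projection of $\iota(p)$ onto this hull are, up to sign, volumes of projected facets divided by $v$. They therefore lie in $[-1,1]$. Comparing each other facet with $\hat\tau$ over their common face gives $\eta\le w$. These two facts imply $\rho(\sigma)\le C\operatorname{diam}\tau$. Flatness then gives
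$$
\eta\le\eta_0:=\min\Bigl\{w,\ \frac{Cs(\operatorname{diam}\tau)^2}{nv}\Bigr\}.
$$

Within its affine hull, $\hat\tau$ lies in a rectangular box of volume at most $Cv$. Every side of this box is at least $cw$, because the inradius of $\hat\tau$ is at least $w/d$. Consequently, $\iota(\tau\cup R_\tau)$ lies in the product of a bounded dilate of this box and a square of side $2\eta_0$.

Any $d$ of the $d+1$ sides of the product box have product at most $Cv\eta_0$. The Cauchy–Binet formula gives
$$
\Delta(\tau\cup R_\tau)\le Cv\eta_0\le Cs(\operatorname{diam}\tau)^2/n.
$$
Lemma A.2 now proves (7).

Every flat Delaunay simplex can be written as $\tau\cup\{p\}$ with $p\in R_\tau$. The set $\tau$ lies on the boundary of a ball that contains no point of $X_n\setminus\{p\}$. It is thus a face of a Delaunay simplex of $X_n\setminus\{p\}$, unless it is all of that set. The Mecke formula, applied to the point $p$, bounds the expected number of pairs $(\tau,p)$ by $n\cdot(Cs/n)\cdot((d+1)T(n)+1)$. ∎

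**Lemma A.4.** *Let $U\subset M$ be a Borel set. Consider the standard Delaunay simplices $\sigma$ such that $U$ contains every point of $M$ within distance $6\rho(\sigma)$ of a vertex of $\sigma$. Their number is at most*
$$
C_{s,K}\,n\int_U\bigl(1+\log^+(1/\lambda)\bigr)\,dx.
$$

*Proof.* Fix $\rho=2^{-j}$ with $j\ge0$, and consider those simplices whose diameter lies in $(\rho/2,\rho]$. For each of them, choose an endpoint $p_\sigma$ of a longest edge. Let $Z_\rho\subset U$ be the set of points of $M$ within distance $3\rho$ of some $p_\sigma$. By Lemma A.1, $Z_\rho$ is contained in the set (3).

By (2), each point of $\sigma$ is within $C\rho^2$ of a nearest point $x\in M$, and $|x-p_\sigma|\le2\rho$. The corresponding point of $\hat\sigma$ is within $C\rho^2$ of $\iota(x)$. Take a maximal $\rho^2$-separated subset of these points $x$. It has at most $C\mathcal H^m(Z_\rho)\rho^{-2m}$ elements, and the balls of radius $C\rho^2$ around their lifts cover all the $\hat\sigma$.

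The boundary of a convex set has $\mathcal H^d$-measure at most $C\rho^{2d}$ inside each such ball. The total volume of the $\hat\sigma$ is thus at most $C\rho^2\mathcal H^m(Z_\rho)$, and so
$$
\sum_\sigma\theta(\sigma)\le C\,\mathcal H^m(Z_\rho).\tag{8}
$$
Each term exceeds $s/n$, so there are at most $C(n/s)\mathcal H^m(Z_\rho)$ simplices at this scale.

Applied to a single simplex, (8) gives $\theta(\sigma)\le C\rho^m$. Hence only scales $\rho\ge c_sh$ occur. If $x\in Z_\rho$, then (3) implies $\rho\ge c_K\lambda(x)^2$ or $\rho\le C_Kh\lambda(x)^{-1/2}$. At most $C_{s,K}(1+\log^+(1/\lambda(x)))$ dyadic numbers in $[c_sh,1]$ satisfy one of these inequalities. Summing over the scales proves the lemma. ∎

*Proof of Theorem 3.1(ii).* Fix $s$ small and $K$ large. Lemmas A.3 and A.4, the latter with $U=M$, give
$$
T(n)\le\tfrac14T(n)+\tfrac14T(n/2)+Cn(1+\mathcal I(M)),\qquad n\ge1.
$$
By (1), $T(n)$ is finite, and $T(n)\le1$ for $n\le1$. Iterating the inequality proves the claim. ∎

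In particular, when $\mathcal I(M)<\infty$, the expected number of nonstandard Delaunay simplices is at most
$$
C(s+e^{-K/2})\,n.\tag{9}
$$

## Appendix B. The limit

We use one change of variables twice. Let $f_\vartheta$, $\vartheta\in\mathbb R^N$, be a family of functions on an $m$-manifold. Suppose that the equations $f_\vartheta(x_i)=0$, $1\le i\le N$, determine $\vartheta$. Let $\omega_\vartheta$ be the measure $\mathcal H^{m-1}/|\nabla f_\vartheta|$ on the zero set of $f_\vartheta$. Implicit differentiation and the coarea formula give
$$
dx_1\cdots dx_N=\bigl|\det\bigl(\partial_\vartheta f_\vartheta(x_i)\bigr)\bigr|\ \omega_\vartheta(dx_1)\cdots\omega_\vartheta(dx_N)\,d\vartheta\tag{10}
$$
on the set of tuples where the determinant and the gradients do not vanish.

For small $\rho_0>0$, write $T(n)=T^{\le}(n)+T^{>}(n)$, according to whether $\rho(\sigma)\le\rho_0$ or not.

### B.1. Simplices of small diameter

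**Lemma B.1.** *For every small $\rho_0$, $\liminf_nT^\le(n)/n\ge L_1$. If $\mathcal I(M)<\infty$, then also*
$$
\lim_{\rho_0\to0}\ \limsup_{n\to\infty}T^\le(n)/n\le L_1.
$$

*Proof.* *Step 1: Rescaling.* In (1), let $x$ be the first vertex and fix a normal $\nu$. Give the other vertices the coordinates $hy_1,\dots,hy_d$ in the chart (2). Since $n^dh^{md}=1$,
$$
\frac{T^\le(n)}n=\frac1{(d+1)!}\int_M\int e^{-n\mu(B_\sigma)}\,\mathbb 1\{\rho(\sigma)\le\rho_0\}\,g_h(x,y)\,dy\,dx,\tag{11}
$$
where $g_h$ is bounded and tends to $g(x)^{d+1}$.

Let $x$ be nonumbilic, and write the circumcentre as $x+r_h\nu+hz_h$ with $z_h\in T_xM$. Divide the linear equations for the circumcentre by $h^2$. Their coefficients converge to those of the system
$$
|y_i|^2-r\langle Sy_i,y_i\rangle-2\langle z,y_i\rangle=0,\qquad 1\le i\le d.
$$
As $S\ne0$, this system has a unique solution $(r,z)$ for almost every $y$, and then $(r_h,z_h)\to(r,z)$. As $I-rS\neq0$ for every $r$, each value of $r$ is taken only on a null set of $y$.

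Put $J_x=(-r(x,-\nu),r(x,\nu))$. If $r$ lies outside the closure of $J_x$, the limiting open ball meets $M$, so $n\mu(B_\sigma)\to\infty$. If $r\in J_x$, then $x$ is the unique point of $M$ nearest to $x+r\nu$, and $G=I-rS$ is positive definite. In that case $n\mu(B_\sigma)\to g(x)|E_y|$, where $|E_y|$ is the volume of the ellipsoid
$$
E_y=\{v:\langle Gv,v\rangle<2\langle z,v\rangle\}.
$$
After rescaling $y$ by $g(x)^{1/m}$, the integral of the pointwise limit in (11) is
$$
\int_Mg(x)\,\frac1{(m+2)!}\int e^{-|E_y|}\,\mathbb 1\{r\in J_x\}\,dy\,dx.\tag{12}
$$

*Step 2: Evaluation.* By translation invariance, we may let the first vertex $y_0$ vary too and restrict the centre $z$ of the ellipsoid to a unit cube. Apply (10) to
$$
f_{r,z,w}(y)=\langle(I-rS)(y-z),y-z\rangle-w.
$$
Write $w=R^2$, $y_i=z+RG^{-1/2}\xi_i$ and $Q=SG^{-1}$. The determinant in (10) has absolute value
$$
2^mR^{m+2}(\det G)^{1/2}\,\bigl|\det(1,\xi_i,\langle Q\xi_i,\xi_i\rangle)\bigr|.
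$$
Each of the $m+2$ measures $\omega$ makes $\xi_i$ uniform and has mass $\frac12mV_mR^{m-2}(\det G)^{-1/2}$. The ellipsoid has volume $AR^m$ with $A=V_m(\det G)^{-1/2}$. Since $dw=2R\,dR$ and
$$
\int_0^\infty R^{m(m+1)-1}e^{-AR^m}dR=\frac{m!}{mA^{m+1}},
$$
the powers of $\det G$ cancel. Thus (12) equals $\int_Mg\int_{J_x}\Phi(Q)\,dr\,dx$. Negative values of $r$ correspond to the normal $-\nu$, and $\Phi$ is even, so (12) equals $L_1$. Fatou's lemma gives the lower bound.

*Step 3: Domination.* Fix $\eta>0$. If $\lambda(x)\ge\eta$ and $\rho_0$ is small enough, Lemma A.1 gives
$$
n\mu(B_\sigma)\ge c_\eta n\rho(\sigma)^m\ge c_\eta\max_i|y_i|^m.
$$
By dominated convergence, this part of (11) has a limit at most $L_1$.

Now consider simplices with a vertex in $\{\lambda<\eta\}$. Since $\lambda$ is continuous, Lemma A.4 applies with $U=\{\lambda<2\eta\}$ when $\rho_0$ is small. Together with (9), it bounds their contribution to (11) by
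$$
C(s+e^{-K/2})+C_{s,K}\int_{\{\lambda<2\eta\}}\bigl(1+\log^+(1/\lambda)\bigr)\,dx.
$$
Let $\eta\to0$, and then $s\to0$ and $K\to\infty$. ∎

*Proof of Theorem 3.1(i).* The function $\Phi$ is a seminorm. It vanishes exactly when $\langle Q\xi,\xi\rangle$ is an affine function on the unit sphere, which for $m\ge2$ means that $Q$ is scalar. Hence $\Phi(Q)$ is comparable to the difference between the extreme eigenvalues of $Q$. Moreover, at a nonumbilic point,
$$
\int_0^{r(x,\nu)}\Bigl(\frac{\kappa_{\max}}{1-r\kappa_{\max}}-\frac{\kappa_{\min}}{1-r\kappa_{\min}}\Bigr)dr=\log\Bigl(1+\frac{\kappa_{\max}-\kappa_{\min}}{\lambda(x,\nu)}\Bigr).\tag{13}
$$
The right side is at least $\log^+(1/\lambda(x,\nu))-\log^+(1/(\kappa_{\max}-\kappa_{\min}))$. Under Assumption 3.1, $\mathcal I(M)=\infty$ therefore implies $L_1=\infty$. Lemma B.1 concludes the proof. ∎

### B.2. Simplices of large diameter

For a function $\varphi$ on $\mathbb R^d$, let $T^>_\varphi(n)$ be the expected sum of $\varphi$ over the circumcentres of the Delaunay simplices with $\rho(\sigma)>\rho_0$. On $\mathcal A$, write $\ell=|x-x'|$.

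**Lemma B.2.** *Let $\varphi\ge0$ be continuous, with compact support in the set of regular centres. Then*
$$
\int_{\mathcal A\cap\{\ell>\rho_0\}}\varphi\Psi\ \le\ \liminf_n\frac{T^>_\varphi(n)}n\ \le\ \limsup_n\frac{T^>_\varphi(n)}n\ \le\ \int_{\mathcal A}\varphi\Psi.
$$

*Proof.* *Step 1: Local description.* By a partition of unity, we may assume that $\varphi$ is supported near one regular centre, with contacts $p_1,\dots,p_N$. Choose small disjoint neighbourhoods $U_k\subset M$ of the $p_k$. For $o$ in the support, $|\cdot-o|^2$ has a unique nondegenerate minimum $w_k(o)$ on $U_k$, attained at $p_k(o)$. Its gradient is $\nabla w_k=2(o-p_k(o))$.

For a ball $B$ with centre $o$ and squared radius $w$, put $\delta_k=w-w_k(o)$. The contacts are affinely independent, so the $\delta_k$ have independent differentials in $(o,w)$.

Balls with $\max_k\delta_k$ above a small constant have mass bounded below and contribute an exponentially small amount to (1). The remaining balls meet $M$ only within distance $C\sqrt{\delta_k}$ of the points $p_k(o)$ with $\delta_k>0$.

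Apply (10) to $f_{o,w}(x)=|x-o|^2-w$. The determinant has absolute value $2^d|\det(1,x_i)|$. The excluded tuples, whose circumsphere is tangent to $M$ at a vertex, form a null set. Indeed, with the other vertices fixed, the circumcentre moves on a line, and the tangencies are the critical points of its position as a function on $M$. At almost every critical point the Hessian vanishes too, and such a point is umbilic.

Let $G_k$ and $\gamma_k$ be defined at $p_k(o)$ as in Section 2.3. Taylor's formula gives the following as $\delta_k\downarrow0$, uniformly in $o$:

- $\mu(B\cap U_k)\sim\gamma_kV_m\delta_k^{m/2}$;
- the measure $g\,\omega_{o,w}$ has mass asymptotic to $\frac12mV_m\gamma_k\delta_k^{(m-2)/2}$ on $U_k$;
- under this measure, once normalized, $(x-p_k(o))/\sqrt{\delta_k}$ converges in law to $G_k^{-1/2}\xi_0$.

*Step 2: Only two contacts matter.* Consider simplices whose vertices occupy exactly $q$ prescribed sets $U_k$. Let $\delta$ be the largest of the corresponding $\delta_k$. The determinant is at most $C\delta^{(d+1-q)/2}$, and $n\mu(B)\ge cn\delta^{m/2}$. Use these $q$ functions $\delta_k$ as part of a coordinate system for $(o,w)$. The contribution to (1) is at most
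$$
Cn^{d+1}\int_0^\infty\delta^{\,q-1+(d+1-q)/2+(d+1)(m-2)/2}\,e^{-cn\delta^{m/2}}d\delta\le C\,n\,h^{q-2},\tag{14}
$$
where the constants now also depend on $\varphi$. For $q\ge3$ this is $o(n)$. For $q=1$, the condition $\rho(\sigma)>\rho_0$ bounds $\delta$ from below, so the contribution is exponentially small.

*Step 3: Two contacts.* Suppose that $i+1$ vertices lie in $U_k$ and $j+1$ in $U_l$, with $i+j=m$. Use coordinates $(\bar o,\delta_k,\delta_l)$, where $\bar o$ is a $C^1$ retraction of $o$ onto $\{w_k=w_l\}$. Since $|\nabla(w_k-w_l)|=2\ell$, at $\delta_k=\delta_l=0$ we have
$$
do\,dw=\frac{d\mathcal H^m(\bar o)\,d\delta_k\,d\delta_l}{2\ell}.
$$
Substitute $\delta_k=h^2R^2$ and $\delta_l=h^2R'^2$. The bounds behind (14) justify dominated convergence.

If a third function $w_e$ is smaller than $w_k$ at $\bar o$, the rescaled integrand tends to zero. The points where a third function equals $w_k$ form a null set. All other $\bar o$ lie in $\mathcal A$.

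For $\bar o\in\mathcal A$, subtract the first vertex of each cluster from the other vertices of that cluster. This shows that $h^{-m}|\det(1,x_i)|$ converges in law, and boundedly, to
$$
\ell\,R^iR'^j\,\gamma^{-i/m}\gamma'^{-j/m}\,|D_{ij}|.
$$
Without the restriction on the diameter, the contribution divided by $n$ therefore tends to
$$
\int\varphi\,\frac{2^m\,F_i(\gamma)F_j(\gamma')}{(i+1)!\,(j+1)!}\ \mathbb E|D_{ij}|\ d\bar o,
$$
where the integral is over the relevant part of $\mathcal A$, and
$$
F_i(\gamma)=\gamma^{-i/m}\int_0^\infty R^i\bigl(\tfrac12mV_m\gamma R^{m-2}\bigr)^{i+1}e^{-\gamma V_mR^m}\,2R\,dR=\Bigl(\frac m2\Bigr)^i\,\Gamma\Bigl(i+1-\frac im\Bigr)V_m^{i/m}.
$$
Summing over $i$ and over the pairs $\{k,l\}$ gives $\int_{\mathcal A}\varphi\Psi$. Finally $\rho(\sigma)\to\ell$, so the restriction $\rho(\sigma)>\rho_0$ yields the two stated bounds. ∎

*Proof of Theorem 3.1(iii).* Fix $\rho_0,s,K$ and $\varepsilon>0$. By Assumption 3.2, the set $\bigcup_{u\in\mathbb I}\operatorname{conv}\iota(M_u)$ is covered by countably many open balls whose radii $R_i$ satisfy $\sum R_i^d<\varepsilon$. Let $O$ be their union.

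Let $u(\sigma)\in\mathbb H$ correspond to the circumcentre of $\sigma$. We claim that, for some neighbourhood $W$ of $\mathbb I$ and all large $n$, every standard simplex with $u(\sigma)\in W$ satisfies $\hat\sigma\subset O$.

Otherwise, there is a sequence of counterexamples with $n\to\infty$, with $u(\sigma)\to u\in\mathbb I$ and with converging vertices. By (4), the limits of the vertices lie in $M_u$. Then $\hat\sigma\subset O$ eventually, a contradiction.

The lifted Delaunay simplices lie on one convex surface, so those inside $O$ have total volume at most $C\varepsilon$. A standard simplex with $\rho(\sigma)>\rho_0$ has lifted volume at least $s\rho_0^2/n$. There are thus at most $C\varepsilon n/(s\rho_0^2)$ such simplices with $u(\sigma)\in W$.

Taking $W$ open, the vectors outside $W$ give a compact set of regular centres. Apply Lemma B.2 with $0\le\varphi\le1$ and $\varphi=1$ on this set. With (9), we obtain
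$$
\limsup_nT^>(n)/n\le L_2+C(s+e^{-K/2})+C\varepsilon/(s\rho_0^2).
$$
Letting $\varepsilon\to0$, and then $s\to0$ and $K\to\infty$, gives $\limsup_nT^>(n)/n\le L_2$.

Conversely, let $\varphi$ increase to the indicator of the regular centres. Lemma B.2 gives
$$
\liminf_nT^>(n)/n\ge\int_{\mathcal A\cap\{\ell>\rho_0\}}\Psi.
$$
Add the bounds of Lemma B.1 and let $\rho_0\to0$. This proves $T(n)/n\to L_1+L_2$, and the limit is finite by part (ii). ∎

## Appendix C. Proofs of the applications

*Proof of Proposition 4.1.* (i) Consider pairs $(S,\Theta)$ of a symmetric operator and a cubic form on $\mathbb R^m$. Let $\mathcal V$ be the set of pairs for which $\Theta$ vanishes at some unit eigenvector of $S$. This set is semialgebraic with empty interior, so a nonzero polynomial vanishes on it.

Average the square of this polynomial over orthogonal changes of coordinates and over the change of sign. Evaluating the result at $(D^2\psi(0),D^3\psi(0))$ defines a smooth function $\mathcal P\ge0$ on $M$, which is analytic when $M$ is. We claim that
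$$
\mathcal P\le C\min\bigl\{\kappa_{\max}-\kappa_{\min},\ \sqrt\lambda\bigr\}.\tag{15}
$$

Polynomials are Lipschitz on bounded sets, so it suffices to bound the distance to $\mathcal V$. A cubic form vanishes somewhere on the unit sphere. Hence $\mathcal V$ contains all pairs with $S$ scalar, which gives the first bound.

For the second bound, let $e$ be a unit eigenvector for $\kappa_{\max}$. By the definition of $t(x,\nu)$, for $|\tau|\le c$,
$$
0\le\tfrac12\lambda(x,\nu)\tau^2-\tfrac16D^3\psi(0)(e,e,e)\,\tau^3+C\tau^4.
$$
Take $\tau=\pm c\sqrt{\lambda(x,\nu)}$, or let $\tau\to0$ if the gap vanishes. This gives $|D^3\psi(0)(e,e,e)|\le C\sqrt{\lambda(x,\nu)}$ and proves (15).

Suppose that $\mathcal P$ has no zero of infinite order. Near each point, $\mathcal P$ or one of its iterated directional derivatives is then bounded away from zero. The one-dimensional sublevel estimate of van der Corput and Fubini's theorem give $\mathcal H^m\{\mathcal P\le\varepsilon\}\le C\varepsilon^c$. Hence $\log\mathcal P$ is integrable. By (15), Assumption 3.1 holds and $\mathcal I(M)<\infty$.

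By compactness, having no zero of infinite order is an open condition. It is also dense. First perturb $M$ so that $\mathcal P$ is nonzero at some point of each component. Then approximate a defining function of $M$ by a polynomial. The nearby hypersurface is analytic, and $\mathcal P$ vanishes identically on none of its components.

(ii) We use the multijet transversality theorem [13, Chapter II]: for a residual set of smooth maps, the multijet extensions are transverse to any given countable family of submanifolds.

Tangency to a fixed sphere or hyperplane imposes $m+1$ conditions on a jet. Spheres depend on $m+2$ parameters and hyperplanes on $m+1$. The $j$-tuples of $2$-jets tangent to a common sphere or hyperplane thus form, in charts, a semialgebraic set of codimension at least $j(m+1)-(m+2)$.

For a generic embedding, the corresponding tuples of distinct points of $M$ lie in countably many manifolds of dimension at most $m+2-j$. In particular, every contact set has at most $m+2$ points. If the tangency is to a hyperplane, or is degenerate at one of the points, the dimension is at most $m+1-j$.

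Consider an irregular contact set with $j$ points. If it is of this last kind, its lifted convex hull has dimension at most $j-1$. Otherwise, it is an affinely dependent subset of a sphere. Since $\iota$ agrees with an affine map on a sphere, the lifted hull then has dimension at most $j-2$. In both cases, the hulls sweep out a set of Hausdorff dimension at most $m<d$. This proves Assumption 3.2. ∎

*Proof of Proposition 4.2.* Let $Q$ have eigenvalues $q_1,q_2$, and identify $\xi_k$ with $e^{\mathrm i\phi_k}$ in the eigenbasis. Writing the trigonometric functions as exponentials gives two Vandermonde determinants, and
$$
\bigl|\det(1,\xi_k,\langle Q\xi_k,\xi_k\rangle)\bigr|=\frac{|q_1-q_2|}4\,\Bigl|\sin\frac{\phi_0+\dots+\phi_3}2\Bigr|\prod_{k<l}|\xi_k-\xi_l|.
$$
Averaging over a common rotation replaces the sine by $2/\pi$. Dyson's integral [16] states that, for $N$ independent uniform points on the unit circle,
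$$
\mathbb E\prod_{k<l}|\xi_k-\xi_l|=\frac{\Gamma(1+N/2)}{\Gamma(3/2)^N}.
$$
For $N=4$ this is $32/\pi^2$. The prefactor in $\Phi$ is $\pi/3$, so $\Phi(Q)=\frac{16}{3\pi^2}|q_1-q_2|$. Formula (13) now gives $L_1$.

Dyson's integral with $N=2$ and $N=3$ gives $\mathbb E|\xi_1-\xi_0|=4/\pi$ and $\mathbb E|\det(\xi_1-\xi_0,\xi_2-\xi_0)|=3/\pi$. For the latter, note that the absolute determinant is half the product of the three side lengths. The direction of $\xi_1-\xi_0$ is uniform and independent of its length. Inserting these facts into the three terms of $\Psi$ gives the stated formula. ∎

*Proof of Example 4.1.* Write a meridian as $(\cos\phi,a\sin\phi)$ and put $W=(a^2\cos^2\phi+\sin^2\phi)^{1/2}$. For the inner normal, the principal curvatures are $a/W\le a/W^3$, and the normal line meets the equatorial plane at distance $aW$.

On $M$, the squared distance from a point of that plane is a strictly convex function of $(x_1,x_2)$. Hence $r(x,\nu)=aW$ for the inner normal. For the outer normal, $r(x,\nu)=\infty$. The two gaps and the curvature difference are
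$$
\lambda_{\rm in}=\frac{(1-a^2)\sin^2\phi}{aW^3},\qquad \lambda_{\rm out}=\frac aW,\qquad \kappa_{\max}-\kappa_{\min}=\frac{a(1-a^2)\cos^2\phi}{W^3}.
$$
Thus Assumption 3.1 holds and $\mathcal I(M)<\infty$. Every irregular contact set is a single point, so Assumption 3.2 holds too.

The two logarithms in Proposition 4.2 are $\log(W^2/\sin^2\phi)$ and $\log(1/W^2)$. Their sum is $2\log(a/|x_3|)$, which gives $L_1$.

The medial sheet is an open disc in the equatorial plane. By symmetry, $\Lambda'\xi_0'$ has the same law as $\Lambda\xi_0$. Since $\mathbb E|\det(\xi_0,\xi_1)|=2/\pi$, we get $\Psi=(4+8/\pi)|\det\Lambda|$.

Finally, differentiate $o=x+r\nu$ along the sheet. The projection of $do$ onto $T_xM$ is $G\,dx$, so $|\det\Lambda|\,do=g(x)\,dx$ as measures. The upper contact ranges over half of $M$, whence $\int_{\mathcal A}|\det\Lambda|=1/2$ and $L_2=2+4/\pi$. ∎
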